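\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HF}{\mathcal{H}}
\newcommand{\Van}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\flfr}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Interpolation and the weak Lefschetz property]{Interpolation, lozenge tilings, and three conjectures on the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}\begin{abstract}
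Signed lozenge tilings of triangular regions govern the weak Lefschetz property of monomial quotients of $K[x,y,z]$. We recast this relation as an interpolation problem in one variable and use it to prove both conjectures that Cook and Nagel posed in their study of these tilings. For an algebra of type two with pure power relations $x^a, y^b, z^c$, we determine the Hilbert function of a general hyperplane section if the characteristic is zero or at least $\lfloor (a+b+c)/2 \rfloor$. This bound is sharp. For a mirror symmetric region with $q$ axial punctures of odd side length, we show that the bi-adjacency matrix has corank $\lfloor q/2 \rfloor$, and we evaluate its determinant. We then prove the conjecture of Migliore, Mir\'o-Roig, and Nagel on level almost complete intersections whenever two exponents of the mixed generator differ by at most three. In both sporadic exceptions of that conjecture the least difference is four.
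\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of MacMahon, a hexagon with side lengths $a,b,c$ has
\[
  \frac{\HF(a)\HF(b)\HF(c)\HF(a+b+c)}{\HF(a+b)\HF(a+c)\HF(b+c)}
\]
lozenge tilings, where $\HF(n) = \prod_{i=0}^{n-1} i!$. This number is also the determinant of multiplication by $x+y+z$ between the two middle components of a monomial complete intersection. Its prime divisors are therefore the characteristics in which that algebra fails the \emph{weak Lefschetz property}, that is, in which no linear form has maximal rank in all degrees. The case of monomial complete intersections is now well understood. We mention the work of Stanley \cite{St} in characteristic zero, of Han \cite{Han} in three variables, and the recent classification in every characteristic and any number of variables by Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR}.

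Cook and Nagel \cite{CN} extended the link with tilings to all monomial ideals $I$ of $R = K[x,y,z]$. They attached to $I$ punctured triangular regions $T_d(I)$ whose \emph{signed} tilings are counted by the determinants of the multiplication maps. Two difficulties arise in using these counts. The signs may cancel, and even a positive count may have large prime divisors. Three conjectures discussed in \cite{CN} concern these difficulties. Here we prove two of them in a stronger form, and we prove the third for an infinite family of cases.

\smallskip

The first conjecture is about algebras of type two. In characteristic zero the level ones have the weak Lefschetz property \cite{BMMNZ}, and all those with this property were classified in \cite{CN} (see also \cite{CN2}). Let $x^a,y^b,z^c$ be the pure powers among the minimal generators of $I$. The classification was shown to persist in characteristics above a bound that is exponential in $(a+b+c)^2$, and \cite[Conjecture~9.10]{CN} predicts that the weak Lefschetz property persists for all $p > \frac12(a+b+c)$. We show that, for $p \geq \flfr{a+b+c}{2}$, the rank of the multiplication map in \emph{every} degree is given by one formula that does not involve $p$, whether or not this rank is maximal (Theorem~\ref{thm:type-two} and Corollary~\ref{cor:type-two}). The bound cannot be lowered. If $I$ has four generators, then we obtain the ranks in all characteristics (Theorem~\ref{thm:lucas}).

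The second conjecture, \cite[Conjecture~7.6]{CN}, is about mirror symmetric regions. These may have arbitrarily many punctures along their axis. If $q$ of them have odd side length, then the signed enumeration is predicted to be non-zero precisely when $q \leq 1$. It was known to vanish for $q \equiv 2,3 \pmod 4$ and to be non-zero if all floating punctures have even side length. We prove that the corank of the bi-adjacency matrix is exactly $\flfr{q}{2}$ (Corollary~\ref{cor:mirror}). We also give a product formula for the determinant (Theorem~\ref{thm:mirror-det}), which answers \cite[Question~7.13]{CN}.

The third conjecture is due to Migliore, Mir\'o-Roig, and Nagel \cite[Conjecture~6.8]{MMN}. It lists the level ideals $(x^{\alpha+t},y^{\beta+t},z^{\gamma+t},x^\alpha y^\beta z^\gamma)$ that fail the weak Lefschetz property in characteristic zero. The list consists of one symmetric family and two sporadic ideals. Cases of it were established in \cite{MMN} and \cite{CN}, the latter using \cite{CEKZ}. More recently Booth and Vraciu \cite{BV1,BV2} treated further cases, among them the one where an exponent of the mixed generator equals one. We prove the conjecture, for all $t$, if two of $\alpha,\beta,\gamma$ differ by at most three (Theorem~\ref{thm:level}). The sporadic ideals show that the resulting description of the failures does not extend to difference four. The conjecture remains open in general.

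\smallskip

Our arguments share one idea. A linear functional on the cokernel of the multiplication map is a function of one discrete variable, and in favourable cases it is a polynomial multiplied by an explicit weight. Punctures then prescribe zeros of this polynomial. Counting zeros involves no signs, and it works in every characteristic in which the nodes stay distinct.

This dictionary is set up in Section~\ref{sec:dictionary}. In Section~\ref{sec:one} we apply it to ideals in which one variable occurs only in a pure power. Algebras of type two are the subject of Section~\ref{sec:type-two}, where the weight turns out to be that of the Hahn polynomials. Mirror symmetric regions are treated in Section~\ref{sec:mirror}, and the weights found there are used for level almost complete intersections in Section~\ref{sec:level}. In Section~\ref{sec:primes} we show that no linear bound on the characteristic holds for algebras of type three. This was known only under Bouniakowsky's conjecture. We end with open problems in Section~\ref{sec:open}.

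\section{Ideals and interpolation problems: a dictionary}\label{sec:dictionary}

In this section we fix notation and describe the cokernel of the multiplication map by finite differences.

Throughout, $K$ is an infinite field of characteristic $p \geq 0$, $R = K[x,y,z]$, and $\ell = x+y+z$. We write $u_+ = \max\{u,0\}$, $(u)_r = u(u+1)\cdots(u+r-1)$, and $\ff{u}{r} = u(u-1)\cdots(u-r+1)$. Intervals $[u,v]$ consist of integers. For a finite set $F \subset \ZZ$, we let $\Van(F)$ be the product of the positive differences of its elements.

\subsection{Triangular regions}

Let $I \subset R$ be a monomial ideal, and let $d \geq 1$. We recall some notions from \cite{CN}. The \emph{triangular region} $T = T_d(I)$ is the part of a triangle of side length $d$ whose upward- and downward-pointing unit triangles are labeled by the monomials of degrees $d-1$ and $d-2$ that are not in $I$. A minimal generator of degree $e \leq d$ removes an upward-pointing triangle of side length $d-e$, its \emph{puncture}. Two punctures overlap exactly when the least common multiple of their generators has degree less than $d$. The \emph{bi-adjacency matrix} $Z(T)$ is the transpose of the matrix of
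\begin{equation}\label{eq:map}
  \times \ell : [R/I]_{d-2} \longrightarrow [R/I]_{d-1}.
\end{equation}
For monomial ideals, this map has the same rank as multiplication by a general linear form (see \cite[Proposition~2.2]{MMN}). Set
\[
  \kappa_d(I) = \dim_K [R/(I,\ell)]_{d-1}
  \quad \text{and} \quad
  \eps_d(I) = \dim_K [R/I]_{d-1} - \dim_K [R/I]_{d-2}.
\]
Then \eqref{eq:map} has maximal rank if and only if $\kappa_d(I) = \eps_d(I)_+$. The region is \emph{balanced} if $\eps_d(I) = 0$. If the punctures do not overlap, then this means that their side lengths add up to $d$.

We use the following standard observation (compare \cite[Section~8.1]{CN}).

\begin{lemma}\label{lem:twin}
Let $I$ be Artinian. Assume that $\eps_d(I) = 0$ and that the socle of $R/I$ is zero in degrees less than $d-2$. Then $R/I$ has the weak Lefschetz property if and only if $\kappa_d(I) = 0$.
\end{lemma}

\begin{proof}
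The condition is clearly necessary. If it holds, then \eqref{eq:map} is bijective, and $R/(I,\ell)$ vanishes in all degrees at least $d-1$. A non-zero element of degree less than $d-2$ that is killed by $\ell$ would have a non-zero multiple of degree $d-2$, again killed by $\ell$. Hence there is no such element.
\end{proof}

\subsection{Finite differences}

Put $S = K[y,z]$. \emph{In $S$ the letter $x$ stands for $y+z$}, and $\bar{I}$ denotes the ideal of $S$ that is generated by the monomials of $I$. Changing the sign of $x$ does not affect a monomial ideal, so $R/(I,\ell) \cong S/\bar{I}$. The same holds over $\ZZ$. We always write
\[
  n = d-1.
\]
Thus $\kappa_d(I)$ is the dimension of the space of linear functionals on $S_n$ that vanish on $\bar{I}_n$.

To a function $\rho : [0,n] \to K$ we attach the functional $\varphi_\rho$ with $\varphi_\rho(y^k z^{n-k}) = (-1)^k \rho(k)$. Let $\Delta\rho(k) = \rho(k+1) - \rho(k)$.

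\begin{proposition}\label{prop:dictionary}
One has $\varphi_\rho(x^i y^k z^{n-i-k}) = (-1)^{i+k} \Delta^i \rho(k)$. In particular, $\varphi_\rho$ vanishes on $(x^a)_n$ if and only if $\rho$ is a linear combination of the functions $\binom{k}{j}$ with $j < \min\{a,d\}$. If $p = 0$ or $p \geq d$, then these combinations are the polynomials of degree less than $\min\{a,d\}$.
\end{proposition}

\begin{proof}
The formula follows by expanding $(y+z)^i$. The functions $\binom{k}{j}$ with $j \leq n$ form a basis of all functions on $[0,n]$ over any field, and $\Delta \binom{k}{j} = \binom{k}{j-1}$. This gives the other claims.
\end{proof}

So each unit triangle in a puncture prescribes a zero of some difference of $\rho$. This is a discrete form of Birkhoff interpolation (see \cite{LJR}).

\section{Ideals with one generator divisible by $x$}\label{sec:one}

We begin with ideals $I = (x^a) + JR$, where $J \subset K[y,z]$ is a monomial ideal. Up to renaming the variables, they include the complete intersections and the ideals of type two with four generators.

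Let $D = \{k \in [0,n] \mid y^k z^{n-k} \in J\}$. For $e \geq 0$, let $r(D,e)$ be the rank over $K$ of the matrix $\bigl(\binom{k}{j}\bigr)_{k \in D,\; 0 \leq j < e}$. Proposition~\ref{prop:dictionary} gives
\begin{equation}\label{eq:one}
  \kappa_d(I) = e - r(D,e), \quad \text{where } e = \min\{a,d\}.
\end{equation}
The following recursion computes this number in every positive characteristic. It combines Lucas' theorem with the method of Cerlienco and Mureddu \cite{CM} for finding the standard monomials of a set of points.

\begin{theorem}\label{thm:lucas}
Assume $p > 0$, and let $q \geq 1$ be a power of $p$ such that $D \subset [0,pq-1]$ and $e < pq$. Write $e = tq + e'$ with $0 \leq e' < q$. For $0 \leq i < q$, let $\mu_i$ be the number of $k \in D$ with $k \equiv i \pmod q$. Then
\[
  r(D,e) = \sum_{i=0}^{q-1} \min\{\mu_i,t\} + r(D',e'), \quad \text{where } D' = \{i \mid \mu_i > t\}.
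\]
\end{theorem}

\begin{proof}
Write $k = k_1 q + k_0$ and $j = j_1 q + j_0$ with $0 \leq k_0, j_0 < q$. Then $k_1, j_1 < p$ and $\binom{k}{j} = \binom{k_1}{j_1}\binom{k_0}{j_0}$ in $K$. Hence the columns with $j < tq$ span the functions on $D$ that agree, on each residue class modulo $q$, with some polynomial in $k_1$ of degree less than $t$. This space has dimension $\sum_i \min\{\mu_i,t\}$. Modulo this space, the restriction of $\binom{k_1}{t}$ to the class of $i$ is non-zero exactly when $\mu_i > t$. So the remaining columns $\binom{k_1}{t}\binom{k_0}{j_0}$ with $j_0 < e'$ raise the rank by $r(D',e')$.
\end{proof}

In large characteristic one recovers the following fact (compare \cite{Co}). We include the short proof because we need it one degree at a time.

\begin{corollary}\label{cor:one}
Let $I = (x^a) + JR$. If $p = 0$ or $p \geq d$, then $\kappa_d(I) = \eps_d(I)_+$.
\end{corollary}

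\begin{proof}
Let $h$ be the Hilbert function of $S/J$. Then $\eps_d(I) = h(n) - h(n-a)$. The elements of $D$ are distinct in $K$, so \eqref{eq:one} gives $\kappa_d(I) = (e - |D|)_+ = (h(n) - (d-e))_+$. If $J_{n-a} = 0$, then $h(n-a) = d-e$, and we are done. Otherwise $|D| > a$, and \eqref{eq:map} is surjective.
\end{proof}

\begin{corollary}\label{cor:high}
Let $I$ be a monomial ideal containing $x^a, y^b, z^c$. If $p = 0$ or $p \geq \flfr{a+b+c}{2}$, then $\kappa_d(I) = 0$ for all $d \geq \frac12(a+b+c)$.
\end{corollary}

\begin{proof}
We may assume $I = (x^a,y^b,z^c)$. Then $R/I$ is Gorenstein with socle degree $a+b+c-3$. Put $d^* = a+b+c-d$. If $d^* \leq 1$, then the target of \eqref{eq:map} is zero. Otherwise this map is dual to the corresponding map for $d^*$, which has maximal rank by Corollary~\ref{cor:one}. Since the Hilbert function is symmetric and unimodal, $\eps_d(I) \leq 0$. Hence \eqref{eq:map} is surjective.
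\end{proof}

\section{Artinian monomial algebras of type two}\label{sec:type-two}

According to \cite[Lemma~9.1]{CN}, if $R/I$ is an Artinian monomial algebra of type two, then, after a permutation of the variables,
\begin{equation}\label{eq:type-two}
  I = (x^a, y^b, z^c, x^\alpha y^\beta, x^\alpha z^\gamma), \quad 0 < \alpha < a,\ \ 0 < \beta < b,\ \ 0 < \gamma \leq c.
\end{equation}
The case $\gamma = c$ gives the ideals with four generators. The socle degrees are $\alpha+b+c-3$ and $a+\beta+\gamma-3$. As in \cite{CN}, we cut $T_d(I)$ into an upper and a lower portion. They belong to the complete intersections
\[
  I^u = I : x^\alpha = (x^{a-\alpha}, y^\beta, z^\gamma)
  \quad \text{and} \quad
  I^l = I + (x^\alpha) = (x^\alpha, y^b, z^c).
\]
Note that $\eps_d(I) = \eps_d(I^l) + \eps_{d-\alpha}(I^u)$.

\subsection{The ranks}

The difficult case occurs when the lower portion has a kernel and the upper portion has a cokernel. We shall see that the two are paired by the weight of the Hahn polynomials. Their norms \cite[Section~9.5]{KLS} give the following evaluation.

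\begin{lemma}\label{lem:hahn}
Let $N+1, U, V$ be nonnegative integers, and let $0 \leq t \leq N+1$. Then the Hankel determinant
\[
  H_t(N,U,V) = \det \Bigl( \sum_{j=0}^{N} j^{r+s} (j+1)_U (N-j+1)_V \Bigr)_{0 \leq r,s < t}
\]
equals
\[
  \prod_{i=0}^{t-1} \frac{i!\,(U+i)!\,(V+i)!\,(U+V+i)!\,(N+U+V+i+1)!}{(N-i)!\,(U+V+2i)!\,(U+V+2i+1)!}.
\]
In particular, it is a positive integer with no prime divisor greater than $N+U+V+t$.
\end{lemma}

\begin{theorem}\label{thm:type-two}
Let $I$ be as in \eqref{eq:type-two}. If $p = 0$ or $p \geq d$, then
\[
  \kappa_d(I) = \max\{0,\ \eps_d(I^l),\ \eps_d(I)\}.
\]
\end{theorem}

\begin{proof}
Put $m = n - \alpha$. If $m < 0$, then the claim is Corollary~\ref{cor:one} for $I^l$. So let $m \geq 0$. We proceed in four steps.

\emph{Step 1: Reduction to a pairing.}
Let $W = \{G \in S_m \mid x^\alpha G \in (y^b,z^c)\}$. Since $[\bar{I} : x^\alpha]_m = \bar{I}^u_m + W$, multiplication by $x^\alpha$ gives
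\[
  \kappa_d(I) = \kappa_d(I^l) + \dim_K S_m/(\bar{I}^u_m + W).
\]
By Corollary~\ref{cor:one}, we have $\kappa_d(I^l) = \eps_d(I^l)_+$, and $S_m/\bar{I}^u_m$ has dimension $t_u = \eps_{d-\alpha}(I^u)_+$. Let $P = S/(y^b,z^c)$. The space $W/(y^b,z^c)_m$ is the kernel of $\times x^\alpha : P_m \to P_n$. The cokernel of this map has dimension $\kappa_d(I^l)$, and $\dim P_n - \dim P_m = \eps_d(I^l)$. So the kernel has dimension $t_l = (-\eps_d(I^l))_+$.

As $(y^b,z^c) \subset \bar{I}^u$, the image of $W$ in $S_m/\bar{I}^u_m$ has dimension at most $t = \min\{t_u,t_l\}$. If equality holds, then $\kappa_d(I) = \eps_d(I^l)_+ + (t_u - t_l)_+$, which is the asserted value. Equality is clear if $t = 0$. It is also clear if $P_n = 0$, as then $W = S_m$. Thus we assume $t > 0$ and $P_n \neq 0$.

\emph{Step 2: The upper portion.}
The monomials $y^k z^{m-k}$ outside $(y^\beta,z^\gamma)$ are those with $k \in [k_0,k_1]$, where $k_0 = (m+1-\gamma)_+$ and $k_1 = \min\{m,\beta-1\}$. Put $N = k_1 - k_0$, and note that $t_u \leq N+1$. By Proposition~\ref{prop:dictionary}, the functionals on $S_m/\bar{I}^u_m$ are the $\varphi_\rho$ with
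\[
  \rho(k) = \ff{k}{k_0}\, \ff{(m-k)}{m-k_1}\, g(k), \qquad \deg g < t_u.
\]

\emph{Step 3: The lower portion.}
The monomials $y^k z^{n-k}$ outside $(y^b,z^c)$ are those with $k \in [n_0,n_1]$, where $n_0 = (d-c)_+$ and $n_1 = \min\{n,b-1\}$. Put $u = (\alpha - n_0)_+$ and $v = (n_1 - m)_+$. The monomials of $P_m$ correspond to the interval $[n_0 - \alpha + u,\ n_1 - v]$. Therefore
\[
  t_l = \dim P_m - \dim P_n = \alpha - u - v.
\]
For a polynomial $h$ of degree less than $t_l$, set
\[
  \pi(k) = (k+1)_u\, (m-k+1)_v\, h(k)
  \quad \text{and} \quad
  G_h = \sum_{k=0}^m (-1)^k \pi(k)\, y^k z^{m-k}.
\]
The polynomial $\pi$ has degree less than $\alpha$, and it vanishes at the integers of $[n_0-\alpha,n_1]$ that are not in $[0,m]$. Hence, for $k \in [n_0,n_1]$, the coefficient of $y^k z^{n-k}$ in $x^\alpha G_h$ is $\pm\Delta^\alpha \pi(k-\alpha) = 0$. This shows $G_h \in W$.

\emph{Step 4: The pairing.}
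The factors in Steps 2 and 3 join to form two runs of consecutive integers. Indeed, with $j = k - k_0$, $U = k_0 + u$, and $V = m - k_1 + v$, we get
\begin{equation}\label{eq:pairing}
  \varphi_\rho(G_h) = \sum_{j=0}^{N} (j+1)_U\, (N-j+1)_V\, g(j+k_0)\, h(j+k_0).
\end{equation}
Thus $H_t(N,U,V)$ is a minor of size $t$ of this pairing. Moreover,
\[
  N + U + V + t = m + u + v + t = n - t_l + t \leq n.
\]
By Lemma~\ref{lem:hahn}, the minor is not zero in $K$. So the image of $W$ has dimension $t$.
\end{proof}

We are ready to prove \cite[Conjecture~9.10]{CN}.

\begin{corollary}\label{cor:type-two}
Let $I$ be as in \eqref{eq:type-two}, and assume $p \geq \flfr{a+b+c}{2}$. Then the Hilbert function of $R/(I,\ell)$ is the same as in characteristic zero. In particular, $R/I$ has the weak Lefschetz property if and only if it has this property in characteristic zero.
\end{corollary}

\begin{proof}
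Use Theorem~\ref{thm:type-two} if $d \leq \flfr{a+b+c}{2}$ and Corollary~\ref{cor:high} otherwise.
\end{proof}

\begin{remark}
The bound is sharp. Let $3k-1$ be a prime number, where $k \geq 2$, and consider $I = (x^{2k},y^{2k},z^{2k},x^{2k-1}y^{2k-1})$. It has the weak Lefschetz property in characteristic zero by \cite[Theorem~9.2]{CN}. The region $T_{3k}(I)$ is a regular hexagon of side length $k$. By MacMahon's formula, its determinant is divisible by $3k - 1 = \frac12(a+b+c) - 1$.
\end{remark}

\subsection{The determinant}

For balanced regions the same weight also identifies the small characteristics in which the weak Lefschetz property fails. The regions in question are doubly-intruded hexagons in the sense of Ciucu and Lai \cite{CL}, who found product formul\ae\ for such regions. We derive the case we need directly.

\begin{proposition}\label{prop:type-two-det}
Let $I$ be as in \eqref{eq:type-two}. Assume that $d = \frac14(a+b+c+2\alpha+\beta+\gamma)$ is an integer and that
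\[
  \max\Bigl\{a, b, c, \alpha+\beta, \alpha+\gamma, \frac{\alpha+b+c}{2}\Bigr\} \leq d \leq \alpha + \min\{b,c\}.
\]
Put $m = d-1-\alpha$, $F_u = [0,m-\gamma] \cup [\beta,m]$, and $F_l = [d-c-\alpha,-1] \cup [m+1,b-1]$. Then
\[
  |\det Z(T_d(I))| = \frac{\Van(F_u)\,\Van(F_l)}{\HF(a-\alpha)\,\HF(\alpha)}\; H_{2d-\alpha-b-c}(\beta+\gamma-m-2,\ c-\gamma,\ b-\beta).
\]
In any characteristic $p > 0$, the algebra $R/I$ has the weak Lefschetz property if and only if $p$ does not divide this integer.
\end{proposition}

\begin{proof}
The hypotheses ensure that the punctures do not overlap and that their side lengths add up to $d$. All punctures meet the boundary, so the determinant counts the tilings up to sign \cite[Proposition~6.13]{CN}. In each tiling exactly $t = 2d-\alpha-b-c$ lozenges cross the line between the two portions. Their positions form a set $X \subset [m-\gamma+1,\beta-1]$.

A trapezoid of height $h$ with dents at a set $F$ of $h$ positions on its long base has $\Van(F)/\HF(h)$ tilings \cite{CLP}. Up to forced lozenges, removing the crossing lozenges leaves a trapezoid of height $a-\alpha$ with dents at $X \cup F_u$ and an inverted trapezoid of height $\alpha$ with dents at $X \cup F_l$. Furthermore,
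\[
  \Van(X \cup F_u)\,\Van(X \cup F_l) = \Van(F_u)\,\Van(F_l)\,\Van(X)^2 \prod_{k \in X}\ \prod_{f \in F_u \cup F_l} |k-f|,
\]
and the inner product is the weight in \eqref{eq:pairing}. Summing over $X$ by the Cauchy--Binet formula gives the Hankel determinant.

Finally, the socle degrees are $2d-t-3$ and $2d+t-\alpha-3$. Both are at least $d-2$ because $0 \leq t \leq \alpha < d$. Hence Lemma~\ref{lem:twin} applies.
\end{proof}

\begin{example}
For $I = (x^7,y^8,z^8,x^3y^5,x^3z^6)$ we get $d = 10$, $F_u = \{0,5,6\}$, $F_l = \{-1,7\}$, and $H_1(3,2,3) = 1008$. The determinant is $\frac{30 \cdot 8}{12 \cdot 2} \cdot 1008 = 10080$. This is the number that is obtained in \cite[Example~9.7]{CN} as a sum of four terms.
\end{example}

\section{Mirror symmetric triangular regions}\label{sec:mirror}

In this section we consider ideals of the form
\begin{equation}\label{eq:mirror}
  I = \bigl(y^c,\ z^c,\ x^{h_1}(yz)^{g_1},\ \ldots,\ x^{h_m}(yz)^{g_m}\bigr).
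\end{equation}
The region $T_d(I)$ has two corner punctures of side length $b = (d-c)_+$. Its other punctures lie on the axis of symmetry and are called \emph{axial}. We split the multiplication map into its even and its odd part. This is the linear algebra behind Ciucu's factorization theorem \cite{Ci97}, which was used in \cite{Ci05} to count unsigned tilings of such regions. Our aim is to compute the ranks of the two parts.

Put $w = yz$, $n^+ = \flfr{n}{2}$, and $n^- = \flfr{n-1}{2}$. If $p \neq 2$, then $S_n$ has a basis consisting of the even and the odd elements
\[
  E_j = x^{n-2j} w^j \quad (0 \leq j \leq n^+),
  \qquad
  O_j = (z-y)\, x^{n-1-2j} w^j \quad (0 \leq j \leq n^-).
\]
Let $J \subset K[x,w]$ be the ideal generated by the monomials $x^{h_i} w^{g_i}$, and define
\[
  \Sigma^+ = \{ j \in [0,n^+] \mid x^{n-2j} w^j \in J \},
  \qquad
  \Sigma^- = \{ j \in [0,n^-] \mid x^{n-1-2j} w^j \in J \}.
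\]
Then $(JS)_n$ is spanned by the $E_j$ with $j \in \Sigma^+$ and the $O_j$ with $j \in \Sigma^-$.

\subsection{The ranks}

It remains to describe the effect of the corner punctures. Set
\[
  r^+ = \left\lceil \frac d2 \right\rceil - b \quad \text{and} \quad r^- = \flfr{d}{2} - b,
\]
so that $r^\pm = n^\pm - b + 1$. If $2b \leq d$, then we define, for $0 \leq j \leq n^\pm$,
\[
  \omega^+(j) = \frac{(n-2j)!}{(n^+-j)!\,(n-b-j)!}
  \quad \text{and} \quad
  \omega^-(j) = \frac{(n-1-2j)!}{(n^--j)!\,(n-b-j)!}.
\]

\begin{lemma}\label{lem:corner}
Assume $2b \leq d$ and that $p = 0$ or $p \geq \max\{d,3\}$. Then the functionals on $S_n$ that vanish on $(y^c,z^c)_n$ correspond bijectively to the pairs of polynomials $(f,g)$ with $\deg f < r^+$ and $\deg g < r^-$, by
\[
  \varphi(E_j) = \omega^+(j) f(j) \quad \text{and} \quad \varphi(O_j) = \omega^-(j) g(j).
\]
\end{lemma}

\begin{proof}
Let $c_k$ be the functional that extracts the coefficient of $y^k z^{n-k}$. The subspace $(y^c,z^c)_n$ is stable under the exchange of $y$ and $z$. On the even part of $S_n$ its annihilator is spanned by the $c_k$ with $b \leq k \leq n^+$, and on the odd part by the $c_k$ with $b \leq k \leq n^-$. For $k$ in these ranges, we compute
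\begin{equation}\label{eq:coefficients}
\begin{split}
  c_k(E_j) &= \binom{n-2j}{k-j} = \omega^+(j) \cdot \ff{(n^+-j)}{n^+-k}\, \ff{(n-b-j)}{k-b}, \\
  c_k(O_j) &= \binom{n-1-2j}{k-j} - \binom{n-1-2j}{k-j-1} \\
           &= \omega^-(j) \cdot (n-2k)\, \ff{(n^--j)}{n^--k}\, \ff{(n-b-j)}{k-b}.
\end{split}
\end{equation}
The factors after $\omega^\pm(j)$ are $r^\pm$ polynomials in $j$ of degree at most $r^\pm - 1$. The values in \eqref{eq:coefficients} are $1$ if $j = k$ and $0$ if $j > k$. Hence these polynomials are linearly independent, and so they form a basis of the polynomials of degree less than $r^\pm$. By the assumption on $p$, the weights are units and the nodes $j$ are distinct in $K$.
\end{proof}

\begin{theorem}\label{thm:mirror}
Let $I$ be as in \eqref{eq:mirror}. If $p = 0$ or $p \geq \max\{d,3\}$, then
\[
  \kappa_d(I) = \bigl(r^+ - |\Sigma^+|\bigr)_+ + \bigl(r^- - |\Sigma^-|\bigr)_+.
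\]
\end{theorem}

\begin{proof}
If $2b > d$, then both sides are zero. Otherwise a functional as in Lemma~\ref{lem:corner} vanishes on $\bar{I}_n$ if and only if $f$ vanishes on $\Sigma^+$ and $g$ vanishes on $\Sigma^-$.
\end{proof}

The regions considered in \cite[Assumption~7.1]{CN} satisfy the hypotheses of the next statement. Thus, it establishes \cite[Conjecture~7.6]{CN}.

\begin{corollary}\label{cor:mirror}
Let $I$ be as in \eqref{eq:mirror}. Assume that $T = T_d(I)$ is balanced and that its punctures do not overlap. Let $q$ be the number of axial punctures with odd side length. If $p = 0$ or $p \geq \max\{d,3\}$, then $Z(T)$ has corank $\flfr{q}{2}$ over $K$. In particular, the integer $\det Z(T)$ is non-zero if and only if $q \leq 1$.
\end{corollary}

\begin{proof}
An axial puncture of side length $d_i$ contributes the $\lceil d_i/2 \rceil$ consecutive integers starting at $g_i$ to $\Sigma^+$, and the first $\lfloor d_i/2 \rfloor$ of them to $\Sigma^-$. Different punctures contribute disjoint sets. The $d_i$ add up to $e = d-2b$. Hence $|\Sigma^\pm| = \frac12(e \pm q)$, whereas $r^+ = \lceil e/2 \rceil$ and $r^- = \lfloor e/2 \rfloor$. Since $e \equiv q \pmod 2$, we obtain
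\begin{equation}\label{eq:excess}
  |\Sigma^+| - r^+ = r^- - |\Sigma^-| = \flfr{q}{2}.
\end{equation}
Now apply Theorem~\ref{thm:mirror}.
\end{proof}

\subsection{Explicit enumerations}

For $\Sigma \subset [0,n^\pm]$, put $W^\pm(\Sigma) = \Van(\Sigma) \prod_{j \in \Sigma} \omega^\pm(j)$.

\begin{theorem}\label{thm:mirror-det}
In the situation of Corollary~\ref{cor:mirror}, assume $q \leq 1$. Then
\[
  |\det Z(T)| = \frac{W^+(\Sigma^+)}{W^+([b,n^+])} \cdot \frac{W^-(\Sigma^-)}{W^-([b,n^-])}.
\]
All prime divisors of this integer are less than $d$.
\end{theorem}

\begin{proof}
We work over $\ZZ$, where $|\det Z(T)|$ is the order of the group $[\ZZ[y,z]/\bar{I}]_n$. Since $\ZZ[y,z] = \ZZ[x,w] \oplus z\,\ZZ[x,w]$, the axial generators span the same lattice as the $E_j$ with $j \in \Sigma^+$ together with the $O'_j = z\,x^{n-1-2j}w^j$ with $j \in \Sigma^-$. The functionals $c_k$ with $b \leq k \leq n^+$ and $c_k - c_{n-k}$ with $b \leq k \leq n^-$ are integral coordinates on $[\ZZ[y,z]/(y^c,z^c)]_n$. Moreover, $c_k - c_{n-k}$ vanishes on $E_j$ and takes the value $c_k(O_j)$ on $O'_j$. Hence the group has a block triangular presentation matrix with diagonal blocks $(c_k(E_j))$ and $(c_k(O_j))$. These are square by \eqref{eq:excess}.

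By \eqref{eq:coefficients}, the determinant of each block is $W^\pm(\Sigma^\pm)$ multiplied by a constant that does not depend on the set $\Sigma^\pm$ of $r^\pm$ nodes. For the nodes $[b,n^\pm]$ the block is unitriangular. This determines the constant. Every factor in the formula is built from positive integers that are at most $n$.
\end{proof}

If the punctures neither overlap nor touch and $I$ is Artinian with all generators of degree less than $d$, then the socle degrees are at least $d-1$ \cite[Corollary~8.27]{CN}. Corollary~\ref{cor:mirror}, Theorem~\ref{thm:mirror-det}, and Lemma~\ref{lem:twin} then decide the weak Lefschetz property in every characteristic, including two.

\begin{example}
Let $I = (x^5,y^5,z^5,x^2y^2z^2)$ and $d = 7$. Here $b = 2$, $\Sigma^+ = \{0,2\}$, and $\Sigma^- = \{0\}$. We find $\omega^+(0) = 5$, $\omega^+(2) = \omega^+(3) = 1$, $\omega^-(0) = \frac52$, and $\omega^-(2) = \frac12$. Thus $|\det Z(T)| = 10 \cdot 5 = 50$, as computed in \cite{CN}. The region has $54$ tilings.
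\end{example}

\section{Level almost complete intersections}\label{sec:level}

Throughout this section $K$ has characteristic zero and
\[
  I = (x^{\alpha+t},\ y^{\beta+t},\ z^{\gamma+t},\ x^\alpha y^\beta z^\gamma),
\]
where $s = \frac13(\alpha+\beta+\gamma)$ is an integer, $0 < \alpha,\beta,\gamma \leq 2s$, and $t \geq s$. For all other positive parameters the weak Lefschetz property holds \cite[Theorem~10.9]{CN}. We recall \cite[Conjecture~6.8]{MMN} in the form given in \cite[Conjecture~10.13]{CN}.

\begin{conjecture}\label{conj:level}
The algebra $R/I$ fails the weak Lefschetz property if and only if
\begin{enumerate}
  \item[(i)] $t$ is even, $s$ is odd, and two of $\alpha,\beta,\gamma$ are equal; or
  \item[(ii)] $t = 9$, and $\{\alpha,\beta,\gamma\}$ is $\{2,9,13\}$ or $\{3,7,14\}$.
\end{enumerate}
\end{conjecture}

The determinant that decides this question is in general not a product, although it can be expressed by Askey--Wilson polynomials \cite{Ro}. We show that it can be controlled near the mirror symmetric case.

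\begin{theorem}\label{thm:level}
Conjecture~\ref{conj:level} is true if two of $\alpha,\beta,\gamma$ differ by at most three. That is, under this assumption $R/I$ fails the weak Lefschetz property if and only if {\rm (i)} holds.
\end{theorem}

\subsection{Reduction to two polynomials}

Permute the variables so that $k = \gamma - \beta \geq 0$ is the least difference of two of the exponents. Put
\[
  A = 2s - \alpha, \qquad M = t - s, \qquad d_0 = t + 2s.
\]
The region $T_{d_0}(I)$ has non-overlapping punctures of side lengths $A$, $2s-\beta$, $2s-\gamma$, and $M$, so it is balanced. The socle degree is $3s+2t-3 \geq d_0 - 2$. By Lemma~\ref{lem:twin}, we have to decide whether $\kappa_{d_0}(I) = 0$. This is known to be true if $M$ is even \cite[Proposition~10.14]{CN}. Hence we assume $M = 2\mu+1$.

Multiplication by $y^k$ makes three of the four generators symmetric. Set $d = d_0 + k$, $n = d-1$, $c = \gamma+t$, and
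\[
  I' = (x^{\alpha+t} y^k,\ y^c,\ z^c,\ x^\alpha y^\gamma z^\gamma).
\]
As $c \leq d_0$, the monomials $y^i z^{n-i}$ with $i < k$ are multiples of $z^c$. It follows that $\bar{I}'_n$ is the direct sum of their span and $y^k \bar{I}_{n-k}$. Thus $\kappa_{d_0}(I) = \kappa_d(I')$.

We use the notation of Section~\ref{sec:mirror}. Here $b = d-c = 2s-\beta$ and $d - 2b = A+M$. In particular, $n \equiv A \pmod 2$. Note also that $\gamma = \frac12(A+s+k)$. Define $\nu = \lceil A/2 \rceil$ and
\[
  \lambda(j) =
  \begin{cases}
    \gamma+\mu-j & \text{if $A$ is even}, \\
    (\gamma+\mu-j)\bigl(\frac n2 - j\bigr) & \text{if $A$ is odd},
  \end{cases}
  \qquad
  \Omega(j) = \omega^-(j) \prod_{i=\gamma}^{\gamma+\mu-1} (i-j).
\]
Both $\lambda(j)$ and $\Omega(j)$ are positive for $0 \leq j < \gamma$. For a functional $\varphi$ on $S_n$, we write
\[
  e_{2j} = \varphi(x^{n-2j} w^j) \quad \text{and} \quad e_{2j+1} = \varphi(x^{n-1-2j}\, y\, w^j).
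\]

\begin{lemma}\label{lem:FH}
The functionals $\varphi$ on $S_n$ that vanish on $(y^c,z^c,x^\alpha w^\gamma)_n$ correspond bijectively to the pairs $(F,H)$ of polynomials of degree at most $\nu$ such that $\lambda$ divides $F$ and $\deg(H-F) < \nu$. Under this correspondence,
\[
  e_{2j} = \Omega(j) F(j) \quad \text{and} \quad e_{2j+1} = \tfrac12 \Omega(j) H(j) \qquad (0 \leq j < \gamma).
\]
\end{lemma}

\begin{proof}
Represent $\varphi$ by $(f,g)$ as in Lemma~\ref{lem:corner}. The generator $x^\alpha w^\gamma$ forces $f$ to vanish on $[\gamma,\gamma+\mu]$ and $g$ to vanish on $[\gamma,\gamma+\mu-1]$. Dividing by the corresponding linear factors leaves arbitrary polynomials of degrees less than $r^+ - \mu - 1 = \lfloor A/2 \rfloor$ and $r^- - \mu = \nu$, respectively. The ratio $\omega^+(j)/\omega^-(j)$ is $2$ if $n$ is even and $n-2j$ if $n$ is odd. Hence $\varphi(E_j) = \Omega(j)F(j)$ and $\varphi(O_j) = \Omega(j)G(j)$, where $F$ is an arbitrary multiple of $\lambda$ of degree at most $\nu$, and $G$ is arbitrary of degree less than $\nu$. Since $2y = x - (z-y)$, the claim follows with $H = F - G$.
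\end{proof}

We need the quotients $Q_j = \Omega(j)/(2\Omega(j+1))$. Put $D_j = (\gamma-1-j)(\gamma+t-1-j)$. The definition of $\omega^-$ gives, for $j + 1 < \gamma$,
\begin{equation}\label{eq:Q}
  Q_j =
  \begin{cases}
    (n-1-2j)\,\lambda(j+1)/D_j & \text{if $A$ is even}, \\
    2\lambda(j+1)/D_j & \text{if $A$ is odd}.
  \end{cases}
\end{equation}

It remains to impose the generator $x^{\alpha+t} y^k$. Set $x = 1$, so $z = 1-y$. Then $S_n$ becomes the space of polynomials in $y$ of degree at most $n$, and $e_i$ is the value of $\varphi$ on $y^{\lceil i/2 \rceil}(1-y)^{\lfloor i/2 \rfloor}$. The multiples of the remaining generator become the multiples of $y^k$ of degree less than $A+k$. Using the identities $y^2 = y - y(1-y)$, $y^3 = y^2 - y^2(1-y)$, and $y^3(1-y) = y^2(1-y) - y^2(1-y)^2$, we see that $\varphi$ vanishes on them if and only if the first $A$ terms of the following sequence are zero:
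\begin{equation}\label{eq:conditions}
\begin{array}{ll}
  k = 1: & e_1,\ e_2,\ e_3,\ \ldots \\
  k = 2: & e_1 - e_2,\ e_3,\ e_4,\ \ldots \\
  k = 3: & e_1 - e_2 - e_3,\ e_3 - e_4,\ e_5,\ e_6,\ \ldots
\end{array}
\end{equation}
Only indices $i \leq A+k-1 < 2\gamma$ occur, so Lemma~\ref{lem:FH} applies to all of these terms.

\subsection{The cases $k \leq 3$}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
If $k = 0$, then $I$ is of the form \eqref{eq:mirror}, and its axial punctures have side lengths $A$ and $M$. By Corollary~\ref{cor:mirror}, the weak Lefschetz property fails exactly when both are odd. Since $A \equiv \alpha \equiv s \pmod 2$, this means that $s$ is odd and $t$ is even.

Now let $1 \leq k \leq 3$, so that $\alpha,\beta,\gamma$ are distinct. As above, $M$ is odd. We have to show that \eqref{eq:conditions} forces $F = H = 0$. This is clear if $A = 0$, so assume $A \geq 1$. Put $\delta = A - s = s - \alpha$. Then $|\delta| \leq s < t$.

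\emph{Case 1: $k = 1$, or $k = 2$ and $A$ is odd.}
The polynomial $F$ vanishes on $[1,\lfloor A/2 \rfloor]$ if $k = 1$, and on $[2,\nu]$ if $k = 2$. Together with the zeros of $\lambda$ these are $\nu+1$ zeros. Hence $F = 0$, and $\deg H < \nu$. The remaining conditions say that $H$ vanishes on $[0,\nu-1]$. So $H = 0$.

\emph{Case 2: $k = 2$ and $A = 2\nu$.}
Here $F$ vanishes on $[2,\nu]$ and $H$ vanishes on $[1,\nu]$. Thus, for some $\sigma \in K$,
\[
  F = \sigma \lambda(j) \prod_{i=2}^{\nu} (i-j) \quad \text{and} \quad H = \sigma \prod_{i=1}^{\nu} (i-j).
\]
The condition $e_1 = e_2$ reads $Q_0 H(0) = F(1)$. By \eqref{eq:Q}, it is equivalent to $\sigma\,(D_0 - \nu(n-1)) = 0$. However,
\[
  4\bigl(D_0 - \nu(n-1)\bigr) = (A+s)(A+s+2t) - 2A(t+2s) = \delta^2 + 2st > 0.
\]
Hence $\sigma = 0$.

\smallskip

In the two remaining cases $k = 3$. Then $n = t+2s+2$, and we have
\begin{equation}\label{eq:k3}
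\begin{gathered}
  \gamma+\mu-1 = \tfrac12(A+t), \qquad 4D_0 = (A+s+1)(A+s+1+2t), \\
  D_0 - D_1 = A+s+t, \qquad 16 D_0 D_1 = \bigl((A+s)^2-1\bigr)\bigl((A+s+2t)^2-1\bigr).
\end{gathered}
\end{equation}
The first two conditions in \eqref{eq:conditions} become
\begin{equation}\label{eq:two}
  Q_0 H(0) = F(1) + \tfrac12 H(1) \quad \text{and} \quad Q_1 H(1) = F(2),
\end{equation}
where the second one is absent if $A = 1$. We abbreviate $\lambda_1 = \lambda(1)$.

\emph{Case 3: $k = 3$ and $A = 2\nu-1$.}
If $\nu \geq 2$, then the conditions $e_5 = \cdots = e_{2\nu+1} = 0$ give
\[
  F = \sigma \lambda(j) \prod_{i=3}^{\nu} (i-j) \quad \text{and} \quad H = \bigl(\eta + \sigma(1-j)\bigr) \prod_{i=2}^{\nu} (i-j)
\]
for some $\sigma, \eta \in K$. By \eqref{eq:Q}, the equations \eqref{eq:two} turn into
\[
  (4\nu\lambda_1 - D_0)\,\eta = 2\lambda_1(D_0 - 2\nu)\,\sigma
  \quad \text{and} \quad
  2(\nu-1)\,\eta = D_1 \sigma.
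\]
This system is also correct if $\nu = 1$, since then $F = 0$ and $H = \eta$, and its second equation says $\sigma = 0$. It has a non-zero solution if and only if
\[
  P = 64\lambda_1\bigl[\nu D_1 - (\nu-1)D_0 + 2\nu(\nu-1)\bigr] - 16 D_0 D_1
\]
is zero. By \eqref{eq:k3}, we have $4\lambda_1 = (A+t)(t+2s)$, and the bracket is $\frac14(A^2+s^2+2st-1)$. Expanding, we obtain
\begin{equation}\label{eq:P}
  P = 8st^3 + 16s^2t^2 + 4s(2s^2 - \delta^2 - 1)\,t - (\delta^2-1)^2.
\end{equation}
Since $2s^2 - \delta^2 - 1 \geq 0$ and $(\delta^2-1)^2 \leq s^4 < 8st^3$, we conclude $P > 0$.

\emph{Case 4: $k = 3$ and $A = 2\nu$.}
Now the conditions $e_5 = \cdots = e_{2\nu+2} = 0$ give
\[
  F = \sigma \lambda(j) \prod_{i=3}^{\nu+1} (i-j) \quad \text{and} \quad H = \bigl(\eta + \sigma(1-j)\bigr) \prod_{i=2}^{\nu} (i-j),
\]
and the equations \eqref{eq:two} turn into
\[
  \bigl(2\nu(n-1)\lambda_1 - D_0\bigr)\,\eta = 2\nu\lambda_1(D_0 - n + 1)\,\sigma
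  \quad \text{and} \quad
  (n-3)\,\eta = D_1 \sigma.
\]
There is a non-zero solution if and only if
\[
  P' = 32\nu\lambda_1\bigl[(n-1)D_1 - (n-3)D_0 + (n-1)(n-3)\bigr] - 16 D_0 D_1
\]
is zero. By \eqref{eq:k3}, we have $4\nu\lambda_1 = A(A+t)$, and the bracket is $\frac12(4st+4s^2+\delta^2-1)$. This yields
\[
  P' = (1-\delta^2)\,(4t^2 + 4st + 4s^2 - 3\delta^2 - 1).
\]
The second factor is positive. As $\alpha + 2\beta + 3 = 3s$, the first factor vanishes only if $\alpha = \beta$ or $\alpha = \gamma$. Both are excluded, so $P' \neq 0$.
\end{proof}

\begin{example}
For $(\alpha,\beta,\gamma) = (1,4,7)$ and odd $t$, we are in Case~3 with $s = 4$ and $\delta = 3$. Formula~\eqref{eq:P} gives $P = 32(t+2)(t^2+6t-1)$. The irreducible quadratic factor is the one that was found for this family by polynomial interpolation of the determinant in \cite[Section~11.3]{CN}.
\end{example}

\section{Large prime divisors}\label{sec:primes}

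By Corollary~\ref{cor:type-two}, the characteristics that are exceptional for an algebra of type two are bounded linearly by its exponents. Assuming Bouniakowsky's conjecture, it is shown in \cite[Section~11.3]{CN} that primes of order $d^2$ occur for type three. If one does not insist on level algebras, then no conjecture is needed, and every large prime occurs in this way.

\begin{proposition}
Let $p \geq 29$ be a prime number. Put $r = \lceil \sqrt{p}\, \rceil$, $e = r^2 - p$, $d = e+2r+1$, and
\[
  I = (x^{e+r+1},\ y^{2r+1},\ z^{e+r+1},\ x y^r z^{e+r-1}).
\]
Then $R/I$ has the weak Lefschetz property in characteristic zero, but not in characteristic $p$. The generators of $I$ have degrees less than $d$, and $p > \frac{1}{16}(d-3)^2$.
\end{proposition}

\begin{proof}
Since $1 \leq e \leq 2r-2$ and $r \geq 6$, we have $d \leq 4r-1 \leq (r-1)^2 < p$. This gives the last inequality. The punctures of $T_d(I)$ do not overlap and have side lengths $r,e,r$, and $1$, so the region is balanced. The socle degrees are $e+3r$, $2e+3r-1$, and $2e+4r-2$ by \cite[Proposition~6.1]{MMN}. Thus Lemma~\ref{lem:twin} applies.

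By Proposition~\ref{prop:dictionary}, in characteristic $0$ or $p$ the functionals that vanish on the multiples of the three pure powers are spanned by $\varphi_\rho$, where $\rho(k) = \ff{k}{r}\,\ff{(n-k)}{e}$. Up to sign, its value on the fourth generator is
\[
  \Delta\rho(r) = r(r+1)\,(e+r-1)! - (e+r)! = p\,(e+r-1)!.
\]
So $\kappa_d(I)$ is $0$ in characteristic zero and $1$ in characteristic $p$.
\end{proof}

\section{Further open problems}\label{sec:open}

We close with two problems that our methods leave open.

For algebras of type two, the weak Lefschetz property is now decided in all characteristics if the ideal has four generators (Theorem~\ref{thm:lucas}) or is as in Proposition~\ref{prop:type-two-det}. For the other ideals with five generators our results cover only $p \geq \flfr{a+b+c}{2}$.

\begin{question}
Is there a recursion on $p$-adic digits, in the manner of Theorem~\ref{thm:lucas}, that computes $\kappa_d(I)$ for all ideals of the form \eqref{eq:type-two}?
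\end{question}

Lemma~\ref{lem:FH} holds for every $k$. For $k \leq 3$ the resulting equations could be settled by inequalities. This cannot be expected for $k = 4$, because both sporadic ideals in Conjecture~\ref{conj:level} occur there. An arithmetic argument seems to be needed.

\begin{question}
Suppose that the least difference of two of $\alpha,\beta,\gamma$ is four. Are the two ideals in Conjecture~\ref{conj:level}(ii) the only ones that fail the weak Lefschetz property?
\end{question}

\end{document}
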